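\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathcal L}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[Sharp threshold for concave Prandtl expansions]{The sharp threshold for the Gevrey stability of concave Prandtl expansions}
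\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest size of perturbations for which a concave shear boundary layer $(U(t,y/\sqrt\nu),0)$ of the two-dimensional Navier--Stokes equations is stable in the Gevrey class $1/\gamma$, $2/3\le\gamma\le1$. For data that are Gevrey in $x$ and $H^1$ in $y$, the threshold is $\nu^{1/2}|\log\nu|^{1/\gamma-1/2}$. At $R$ times this size, the Gevrey and $L^\infty$ norms stay bounded by the initial norm up to time $cR^{-2}$, while the Gevrey norm can exceed any given power of $1/\nu$ at time $CR^{-2}$. This answers a question of Chen, Wu and Zhang. For strongly concave profiles we also prove that $L^2\cap L^\infty$ stability persists beyond this threshold, up to size $\nu^{6/13}$.
\end{abstract}

\maketitle

\section{Introduction}

We consider a fluid of small viscosity $\nu$ in $\Omega=\T\times\R_+$, where $\T=\R/2\pi\mathbb Z$:
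\begin{equation}\label{NS}
\pa_tu^\nu+u^\nu\cdot\na u^\nu+\na p^\nu-\nu\Delta u^\nu=f^\nu,\qquad \na\cdot u^\nu=0,\qquad u^\nu|_{y=0}=0 .
\end{equation}
If there is no wall, smooth solutions converge to solutions of the Euler equations as $\nu\to0$ \cite{Kato}. At a nonslip wall, Prandtl's theory adds to the Euler flow a layer that depends on $Y=y/\sqrt\nu$. This expansion is known to be valid for analytic data \cite{SC}, for vorticity supported away from the wall \cite{Mae}, and for data that are analytic near the wall \cite{KVW}.

Below analytic regularity, the basic test case is the shear flow $(U(t,y/\sqrt\nu),0)$. Profiles that are unstable for the Euler equations give unstable expansions \cite{Gre,GN}. Concave profiles carry the slower Tollmien--Schlichting waves, which grow like $e^{c|n|^{2/3}t}$ at certain tangential frequencies $n$ \cite{GGN}. The natural range for stability is therefore the Gevrey class $1/\gamma$ with $\gamma\ge2/3$.

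Three results in this range are closest to ours. G\'erard-Varet, Maekawa and Masmoudi \cite{GMM} proved stability for perturbations of size $\nu^{\frac12+\frac{2(1-\gamma)}\gamma}$ that are Gevrey in $x$ and $L^2$ in $y$. They reach $\gamma=2/3$ for steady strongly concave profiles, and $\gamma=7/9$ for time-dependent ones. In \cite{GMM2} they reached $\gamma=2/3$ for general concave expansions, with perturbations of size $\nu^{9/4}$. Chen, Wu and Zhang \cite{CWZ} treated steady strongly concave profiles, $\gamma\in[2/3,1)$, and perturbations that are $H^1$ in $y$ and of size $\epsilon\nu^{\frac12+\beta}$, where
\[
\beta=\max\Big\{\frac{7(1-\gamma)}{8\gamma}+\frac1{8\gamma}+,\ \frac3{16}+\frac{15(1-\gamma)}{16}\Big\}.
\]
They obtained a Gevrey bound, and an $L^\infty$ bound that loses a factor $\nu^{-1/4}$. They asked whether $\frac12+\beta$ can be replaced by $\frac12$.

We show that it can, and we find the exact threshold, which is larger than $\nu^{1/2}$ by a power of $|\log\nu|$. We also remove the loss in $L^\infty$ and the assumptions that the profile is steady and strongly concave.

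Put $V(t,y)=U(t,y/\sqrt\nu)$ and $e_1=(1,0)$. Take $f^\nu=(\pa_tV-\nu\pa_y^2V)e_1$, so that $Ve_1$ solves \eqref{NS}. The perturbation $u=u^\nu-Ve_1$ satisfies
\begin{equation}\label{NSP}
\pa_tu+\A(t)u=-\PP(u\cdot\na u),\qquad u|_{y=0}=0,\qquad u(0)=a .
\end{equation}
Here $\PP$ is the Leray projection onto $L^2_\sigma(\Omega)$, and
\[
\A_0(t)u=\PP(-\nu\Delta u+V\pa_xu),\qquad \A(t)u=\A_0(t)u+\PP(u_2\pa_yV\,e_1).
\]
For fixed $\nu$ and $a\in L^2_\sigma$, problem \eqref{NSP} has a unique solution in $C([0,1];L^2_\sigma)\cap L^2(0,1;H^1_0)$. For $f=\sum_nf_n(y)e^{inx}\in L^2_\sigma$ we set
\[
\|f\|_{X_{\gamma,K}}=\sup_ne^{K|n|^\gamma}\|f_n\|_{L^2(\R_+)},\qquad
\|f\|_{X^{(1)}_{\gamma,K}}=\sup_ne^{K|n|^\gamma}\|f_n\|_{H^1(\R_+)} .
\]

Write $g=-\pa_Y^2U$. We say that $U$ satisfies the \textbf{concavity condition (C)} if, for some $M$ and all $t\in[0,1]$ and $Y>0$,
\begin{enumerate}
\item $U(t,0)=0$ and $g\ge0$;
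\item $|U|+|\pa_tU|+|\pa_Yg|+(1+Y)^2(g+|\pa_tg|)\le M$;
\item $|\pa_Yg|\le M(g+Y^{-1}\sqrt g)$.
\end{enumerate}
We say that $U$ satisfies \textbf{(SC)} if, in addition, it is independent of $t$, $g>0$, and $(\pa_YU)^2+|\pa_Yg|\le Mg$. The profiles of \cite{CWZ} satisfy (SC).

Our main results are the following. Let
\[
\ve_\gamma(\nu)=\nu^{\frac12}|\log\nu|^{\frac1\gamma-\frac12}.
\]

\begin{theorem}\label{main}
Assume (C), and let $\gamma\in[2/3,1]$ and $0<K'<K$. There are $c,C>0$ such that the following holds for every $R\ge1$ and $0<\nu\le\nu_0(R)$. If $\|a\|_{X^{(1)}_{\gamma,K}}\le R\,\ve_\gamma(\nu)$, then the solution of \eqref{NSP} satisfies
\[
\sup_{0<t\le cR^{-2}}\Big(\|u(t)\|_{X_{\gamma,K'}}+\|u(t)\|_{L^\infty(\Omega)}+(\nu t)^{\frac14}\|\na u(t)\|_{L^2(\Omega)}\Big)\le C\|a\|_{X^{(1)}_{\gamma,K}} .
\]
\end{theorem}

Both the size and the time are optimal up to constants.

\begin{theorem}\label{sharp}
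Assume (C), and let $\gamma\in(0,1]$ and $K,K',P>0$. There is $C_1$ such that the following holds whenever $t_*:=C_1R^{-2}\le1$ and $0<\nu\le\nu_0(R)$. There is a divergence-free $a\in C_c^\infty(\Omega)$, with $a_n=0$ for $|n|\ge2$, such that
\[
\|a\|_{X^{(1)}_{\gamma,K}}\le R\,\ve_\gamma(\nu)\qquad\text{and}\qquad\|u(t_*)\|_{X_{\gamma,K'}}\ge\nu^{-P}.
\]
\end{theorem}

Above the threshold the Gevrey bound can fail, but the layer need not become unstable.

\begin{theorem}\label{beyond}
Assume (SC), and let $K>0$. There are $T,C>0$ such that, if $\nu$ is small and $\|a\|_{X^{(1)}_{2/3,K}}\le\nu^{6/13}$, then
\[
\sup_{0<t\le T}\Big(\|u(t)\|_{L^2(\Omega)}+\|u(t)\|_{L^\infty(\Omega)}+(\nu t)^{\frac14}\|\na u(t)\|_{L^2(\Omega)}\Big)\le C\|a\|_{X^{(1)}_{2/3,K}} .
\]
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Theorem \ref{main} contains the main theorem of \cite{CWZ}. The polynomial weights $1+|n|^d$ used there are absorbed by lowering $K'$. For $\gamma=2/3$, the admissible size rises from $\nu^{\frac98+}$ to $\nu^{1/2}|\log\nu|$.
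\item Condition (C) allows $g$ to vanish at the wall or on intervals. Item (3) follows from (1) and (2) when $Y^2\pa_Y^2g$ is bounded: apply Taylor's formula to $g(Y+s)\ge0$ with $s=\pm cY\sqrt{g(Y)}$. For example, $U=\erf\big(Y/(2\sqrt{1+t})\big)$ satisfies (C), with $f^\nu=0$.
\item The data in Theorem \ref{sharp} are supported far from the wall. The mechanism is that transport converts roughness in $y$ into roughness in $x$. For the Euler equations, Constantin, Kukavica and Vicol \cite{CKV} showed that anisotropic Gevrey regularity can be lost in Eulerian coordinates.
\item We do not claim that the exponent $6/13$ is optimal. The exact threshold for the $L^2\cap L^\infty$ bound alone remains open. We also do not treat the $x$-dependent layers of \cite{GMM2}, or the $L^2_y$ data and outer shear flows of \cite{GMM}.
\end{enumerate}
\end{remark}

\section{Sketch of the proof}

We write $\|\cdot\|$ for the norm of $L^2(\R_+)$, $\|\cdot\|_\infty$ for that of $L^\infty(\R_+)$, and $\|\cdot\|_T$ for that of $L^2((0,T)\times\R_+)$, where $T\le1$. We put $\jp n=1+|n|$. Implicit constants may depend on $U,\gamma,K,K'$, but not on $\nu$, $n$ or $T$. In Sections 3--5 they are also independent of $R$.

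\subsection{Reformulation of the problem}
A prime denotes $\pa_Y$. By (C), $U'$ is nonincreasing in $Y$, and
\begin{equation}\label{U}
0\le U'\le\frac M{1+Y},\qquad \int_0^\infty U'\,dY\le M,\qquad 0\le U\le MY .
\end{equation}
We call a field $z(y)e^{inx}\in L^2_\sigma$ an $n$-mode and identify it with $z$. Since $\pa_yz_2=-inz_1$ and $z_2(0)=0$, Hardy's inequality and \eqref{U} give
\begin{equation}\label{z2}
\|z_2/y\|\le2|n|\|z\|,\qquad |z_2(y)|\le\min(|n|^{\frac12},|n|y^{\frac12})\|z\|,\qquad \|z_2\pa_yV\|\ls m\|z\|,
\end{equation}
where $m=\min(|n|,\nu^{-1/2})$.

The operator $\A_0$ obeys an energy estimate without loss. As in the splitting of \cite{CWZ}, we solve with this operator first and then restore the stretching term. This leads to the problem
\begin{equation}\label{W}
\pa_tW+\sigma W+\A(t)W=-\PP(Z_2\pa_yV\,e_1),\qquad W|_{y=0}=0,\qquad W(0)=0 .
\end{equation}
Here $Z$ is a given time-dependent $n$-mode, and the constant $\sigma\ge0$ comes from the decay of the Gevrey radius.

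By conjugation we may take $n\ge1$. Set $\al=\sqrt\nu\,n$ and $\Sigma=\sigma+\al^2$. In the variable $Y$, write
\[
W=(\phi',-i\al\phi),\qquad Z=(\xi',-i\al\xi),\qquad\om=\phi''-\al^2\phi,\qquad\na_\al\phi=(\phi',\al\phi).
\]
The curl of \eqref{W} is the time-dependent Orr--Sommerfeld equation
\begin{equation}\label{OS}
\begin{aligned}
&\LL\om+ing\phi=inU'\xi'-ing\xi,\qquad \LL:=\pa_t+\Sigma+inU-\pa_Y^2,\\
&\phi|_{Y=0}=\phi'|_{Y=0}=0,\qquad \om|_{t=0}=0 .
\end{aligned}
\end{equation}

\subsection{Linear estimates}
In Section 3 we estimate \eqref{OS} in $L^2$ in time. This avoids the loss incurred in passing from resolvent bounds to semigroup bounds. As in \cite{CWZ,GMM2}, we use a problem with a slip condition and a boundary corrector; see \cite{GMV,WW} for related schemes. The regularized weight in Lemma \ref{slip} and the heat-equation corrector in Lemma \ref{corr} are adapted from \cite{GMM2}. An additional smoothing estimate of Kato type, Lemma \ref{smooth}, gains the power of $n$ that we need at $\gamma=2/3$.

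In Section 4 we bound the linear flow in $L^\infty$, with no loss in $\nu$, by a maximum principle with the weight $\exp(|n|^{1/3}U)$.

\subsection{Nonlinear stability and optimality}
For data of size $\ve$, the term $u_2\pa_yu$ converts the vertical frequency $\eta$ into the horizontal frequency $\ve\eta t$. Viscosity damps this wave by $e^{-\nu\eta^2t}$, which is only a power of $\nu$ when $\nu\eta^2t\sim|\log\nu|$. The Gevrey weight is a power of $1/\nu$ when $(\ve\eta t)^\gamma\sim|\log\nu|$. Together these relations give $\ve\sqrt t\sim\ve_\gamma(\nu)$.

Section 6 turns this computation into a counterexample. In Section 5 we match it by subtracting the linear flow and using a Gevrey weight that varies slowly at low frequencies.

\section{Space-time estimates for the Orr--Sommerfeld equation}

\subsection{Key estimates}

\begin{theorem}\label{key}
Assume (C). There is $\Lambda_0$, depending only on $U$, with the following property. Let $n\ne0$, $\Sigma=\sigma+\nu n^2$, and suppose that either
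\begin{itemize}
\item[(i)] $\Sigma\ge\Lambda_0|n|^{2/3}$, or
\item[(ii)] (SC) holds, $|n|\le\nu^{-1/6}$ and $\Sigma\ge\Lambda_0$.
\end{itemize}
Then the solution of \eqref{W} satisfies
\[
\|W\|_T\ls\frac{m^{7/6}}\Sigma\|Z\|_T,\qquad \|y\curl W\|_T\ls\frac{|n|m^{1/6}}\Sigma\|Z\|_T .
\]
\end{theorem}

In the rest of this section, norms refer to the variable $Y$ and $n\ge1$. We put $h=n^{-1/3}$ and $D=\|\na_\al\xi\|_T$. Since $n/(1+\al)\le m$, it suffices to prove
\begin{equation}\label{goal}
(1+\al)\|\na_\al\phi\|_T+\|Y\om\|_T\ls Q,\qquad Q:=nm^{\frac16}\Sigma^{-1}D .
\end{equation}
In Sections 3.2--3.4 we assume (i), that is, $\Sigma\ge\Lambda_0h^{-2}$. There $\Lambda_0$ is large and the implicit constants do not depend on it. Given a function $\om_j$, we denote by $\phi_j\in H^1_0$ the solution of $\phi_j''-\al^2\phi_j=\om_j$. We use Lemma \ref{ell} throughout.

\subsection{Estimates for the slip boundary condition}
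A \emph{slip solution} of an equation is a solution in $L^2_t(H^2\cap H_0^1)\cap H^1_tL^2$ that vanishes at $t=0$.

\begin{lemma}\label{weight}
Let $\theta(t,Y)>0$ satisfy $|\theta'|\ls h^{-1}\theta$ and $|\pa_t\theta|\ls h^{-2}\theta$. If $\om_0$ is a slip solution of $\LL\om_0=G$ and $\|\theta G\|_T<\infty$, then
\[
\Sigma\|\theta\om_0\|_T^2+\|\theta\om_0'\|_T^2\le2\re\int_0^T\jp{\theta G,\theta\om_0}\,dt\ls\Sigma^{-1}\|\theta G\|_T^2 .
\]
\end{lemma}

\begin{proof}
Test the equation with $\theta^2\om_0$ and take the real part. The terms containing derivatives of $\theta$ are bounded by $\frac12\|\theta\om_0'\|^2+Ch^{-2}\|\theta\om_0\|^2$, and they are absorbed. Running the computation first with $\min(\theta,J)$ and letting $J\to\infty$ shows that all terms are finite.
\end{proof}

\begin{lemma}\label{slip}
If $\om_0$ is a slip solution of $\LL\om_0+ing\phi_0=ingF$, then
\[
\|(1+Y)\om_0\|_T\ls n\Sigma^{-1}\|F/(1+Y)\|_T .
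\]
\end{lemma}

\begin{proof}
Let $\rho=h^2(h+Y)^{-2}$ and $\theta=(g+\rho)^{-1/2}$. Since $\rho\le(1+Y)^{-2}\le h^{-2}\rho$, we have $\theta\gtrsim1+Y$ and $|\pa_tg|\ls h^{-2}\rho$. Also $|\rho'|\le2\rho/h$. For $Y\le h$ we have $|g'|\le M\le4M\rho$. For $Y\ge h$, item (3) of (C) gives $|g'|\ls g+h^{-1}\sqrt{g\rho}$. Hence $\theta$ is admissible in Lemma \ref{weight}.

Apply that lemma with $G=ing(F-\phi_0)$. We have $g\theta^2=1-\rho\theta^2$, and $\jp{\phi_0,\om_0}$ is real. Therefore
\[
\re\jp{\theta G,\theta\om_0}=\re\jp{in(g\theta F+\rho\theta\phi_0),\theta\om_0}\le n\big(\|\sqrt gF\|+h\|\phi_0/Y\|\big)\|\theta\om_0\| .
\]
Finally, $\|\phi_0/Y\|\ls\|\theta\om_0\|$ and $nh=h^{-2}\le\Sigma/\Lambda_0$, so the second term is absorbed.
\end{proof}

The source $inU'\xi'$ in \eqref{OS} is not of the form allowed in Lemma \ref{slip}. The next lemma handles it.

\begin{lemma}\label{smooth}
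The slip solution of $\LL\om_1=inU'\xi'$ satisfies
\[
\Sigma\|(1+Y)\om_1\|_T+\Sigma^{\frac12}\|\om_1'\|_T\ls nD,\qquad \|\phi_1/(1+Y)\|_T\ls m^{\frac16}D .
\]
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{weight} with $\theta=1+Y$.

For the second we argue by duality. Given $F\in L^2((0,T)\times\R_+)$, let $\zeta(t)\in H^1_0$ solve $\zeta''-\al^2\zeta=F/(1+Y)$, and put $\zeta=0$ for $t>T$. Then
\[
\jp{\phi_1/(1+Y),F}=\jp{\om_1,\zeta},\qquad \|\zeta'\|_T\ls(1+\al)^{-1}\|F\|_T .
\]
For $j=0,1$ define
\[
z_j(t,Y)=\int_0^\infty s^je^{-\Sigma s+insU(t,Y)}\zeta(t+s,Y)\,ds .
\]
We claim that
\begin{equation}\label{Kato}
\|U'z_j\|_T\ls n^{-\frac12}\Sigma^{-\frac12-j}\|\zeta'\|_T .
\end{equation}

Fix $t$ and put $H_r(\tau)=\int_0^\infty s^je^{-\Sigma s+is\tau}\zeta'(t+s,r)\,ds$. Then $z_j(t,Y)=\int_0^YH_r(nU(t,Y))\,dr$. For $Y\ge r$ we have $U'(t,Y)^2\le U'(t,r)U'(t,Y)$. Minkowski's inequality, the substitution $\tau=nU(t,Y)$ and \eqref{U} give
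\[
\|U'z_j(t)\|\le n^{-\frac12}\int_0^\infty U'(t,r)^{\frac12}\|H_r\|_{L^2(\R)}\,dr\ls n^{-\frac12}\Big(\int_0^\infty\|H_r\|_{L^2(\R)}^2\,dr\Big)^{\frac12}.
\]
By Plancherel's theorem, the last integral equals $2\pi\int_0^\infty s^{2j}e^{-2\Sigma s}\|\zeta'(t+s)\|^2ds$. Squaring and integrating in $t$ proves \eqref{Kato}.

The function $z_0$ vanishes at $t=T$ and at $Y=0$, and
\[
(-\pa_t+\Sigma-inU)z_0=\zeta-in(\pa_tU)z_1 .
\]
Testing the equation for $\om_1$ with $z_0$, we get
\[
\int_0^T\jp{\om_1,\zeta}\,dt=\int_0^T\Big(\jp{inU'\xi',z_0}+\jp{\om_1,in(\pa_tU)z_1}-\jp{\om_1',z_0'}\Big)dt .
\]
Hardy's inequality gives $\|z_1/(1+Y)\|_T\ls\Sigma^{-2}\|\zeta'\|_T$. Differentiating the formula for $z_0$ gives $\|z_0'\|_T\le n\|U'z_1\|_T+\Sigma^{-1}\|\zeta'\|_T$. By \eqref{Kato} and the first bound of the lemma,
\[
\Big|\int_0^T\jp{\om_1,\zeta}\,dt\Big|\ls\big(n^{\frac12}\Sigma^{-\frac12}+n^2\Sigma^{-3}+n^{\frac32}\Sigma^{-2}+n\Sigma^{-\frac32}\big)D\|\zeta'\|_T\ls n^{\frac16}D\|\zeta'\|_T .
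\]
Since $n^{1/6}/(1+\al)\le m^{1/6}$, the lemma follows.
\end{proof}

\subsection{Boundary layer corrector}
The source in \eqref{W} lies in $L^2_tL^2$, so $W\in L^2_tH^2\cap H^1_tL^2$. In particular, the trace $\om^0(t)=\om(t,0)$ belongs to $L^2(0,T)$. Let $\om_2$ solve
\[
(\pa_t+\Sigma-\pa_Y^2)\om_2=0,\qquad\om_2|_{Y=0}=\om^0,\qquad\om_2|_{t=0}=0,
\]
and let $\om_3$ be the slip solution of $\LL\om_3=-inU\om_2$. Then $\LL(\om_2+\om_3)=0$. Put $b(t)=\phi_2'(t,0)$ and $B=\|b\|_{L^2(0,T)}<\infty$.

\begin{lemma}\label{corr}
We have
\begin{gather*}
\|Y(\om_2+\om_3)\|_T\ls\Sigma^{-\frac14}B,\qquad \|(\phi_2+\phi_3)/(1+Y)\|_T\ls hB,\\
\|\phi_3'(\cdot,0)\|_{L^2(0,T)}\ls\Lambda_0^{-\frac54}B .
\end{gather*}
\end{lemma}

\begin{proof}
Extend $\om^0$ by zero and take the Fourier transform in time. With $\kappa=(\Sigma+i\tau)^{1/2}$, we have $\hat\om_2=e^{-\kappa Y}\hat\om^0$ and $\hat b=-\hat\om^0/(\kappa+\al)$. Hence
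\[
\hat\om_2=-(\kappa+\al)e^{-\kappa Y}\hat b .
\]
For $Y>0$, this multiplier is bounded and holomorphic in $\re(i\tau)>0$. So $\om_2|_{t<T}$ depends only on $b|_{t<T}$, and we may replace $b$ by $b\mathbf 1_{(0,T)}$. We have $\re\kappa\ge|\kappa|/\sqrt2\ge2/h$ and $|\kappa|\ge\Sigma^{1/2}\ge\al$. Plancherel's theorem gives
\[
\|Ye^{Y/h}\om_2\|_T\ls\sup_\tau|\kappa|^{-\frac12}B\le\Sigma^{-\frac14}B .
\]
Lemma \ref{weight} with $\theta=e^{Y/h}$, together with $|U|\le MY$, yields $\|e^{Y/h}\om_3\|_T\ls n\Sigma^{-5/4}B$. The third bound follows, because
\[
|\phi_3'(t,0)|\le\|\om_3\|_{L^1}\le h^{\frac12}\|e^{Y/h}\om_3\|,\qquad h^{\frac12}n\Sigma^{-\frac54}\le\Lambda_0^{-\frac54}.
\]
Since $nh\le\Sigma$, we also have $\|Ye^{Y/(2h)}(\om_2+\om_3)\|_T\ls\Sigma^{-1/4}B$. This contains the first bound. It gives the second as well, because $\Sigma^{-1/4}\le h^{1/2}$ and
\[
\|\phi_2+\phi_3\|_\infty\le\|Y(\om_2+\om_3)\|_{L^1}\le h^{\frac12}\|Ye^{Y/(2h)}(\om_2+\om_3)\| .\qedhere
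\]
\end{proof}

\subsection{Estimates for the nonslip boundary condition}

\begin{proof}[Proof of Theorem \ref{key} under (i)]
The function $\om-\om_2$ solves a heat equation with an $L^2$ source and zero initial and boundary data. Therefore $\om_4=\om-\om_1-\om_2-\om_3$ is a slip solution of
\[
\LL\om_4+ing\phi_4=-ing(\xi+\phi_1+\phi_2+\phi_3).
\]
Lemmas \ref{slip}, \ref{smooth} and \ref{corr} give
\begin{equation}\label{14}
\|(1+Y)(\om_1+\om_4)\|_T\ls n\Sigma^{-1}(m^{\frac16}D+hB)\le Q+\Lambda_0^{-1}B .
\end{equation}
The condition $\phi'(t,0)=0$ reads $b=-(\phi_1+\phi_3+\phi_4)'(t,0)$. Hence
\[
B\ls(1+\al)^{-\frac12}Q+\Lambda_0^{-1}B,
\]
and $B\ls(1+\al)^{-1/2}Q$ when $\Lambda_0$ is large. Since $\Sigma\gtrsim(1+\al)^2$, we obtain $\Sigma^{-1/4}B\ls(1+\al)^{-1}Q$. Thus
\[
\|(1+Y)(\om_1+\om_4)\|_T\ls Q,\qquad\|Y(\om_2+\om_3)\|_T\ls(1+\al)^{-1}Q .
\]
Lemma \ref{ell} now gives \eqref{goal}.
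\end{proof}

\begin{proof}[Proof of Theorem \ref{key} under (ii)]
By the previous case we may assume $\Sigma\le\Lambda_0n^{2/3}$. We use the vorticity boundary condition, as in \cite{Mae}. Since $\phi'(t,0)=0$, the function $\om(t)$ is orthogonal to $e^{-\al Y}$. Test \eqref{OS} with $e^{-\al Y}$ and use the identity $U\om+g\phi=(U\phi'-U'\phi)'-\al^2U\phi$. This gives, in the weak sense,
\[
\om'(t,0)+\al\om(t,0)=in\al\int_0^\infty U'(2\phi+\xi)e^{-\al Y}dY .
\]
Here $\al\le1$ and $n\al^{1/2}\le1$. So the right side is bounded by $C(\|\na_\al\phi\|+\|\na_\al\xi\|)$.

Let $\theta=g^{-1/2}$. By (SC), $\theta\gtrsim1+Y$, $|\theta'|\ls\theta$ and $\theta U'\ls1$. The norm of $\theta\om$ is finite, by the truncation used in Lemma \ref{weight}. Test \eqref{OS} with $\theta^2\om$. The term $ing\phi$ drops out of the real part, and we obtain
\begin{align*}
\frac12\frac d{dt}\|\theta\om\|^2+\Sigma\|\theta\om\|^2+\|\theta\om'\|^2
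&\ls\|\theta\om\|\big(\|\theta\om'\|+n\|\na_\al\xi\|\big)\\
&\quad+|\om(t,0)|\big(|\om(t,0)|+\|\theta\om\|+\|\na_\al\xi\|\big).
\end{align*}
Now $|\om(t,0)|^2\ls\|\theta\om\|\|\theta\om'\|$. For large $\Lambda_0$, Young's inequality gives
\[
\Sigma\|\theta\om\|_T^2\ls(n^2\Sigma^{-1}+1)D^2\ls n^2\Sigma^{-1}D^2 .
\]
This implies \eqref{goal}.
\end{proof}

\section{Estimates of the evolution operator}

Let $S(t,s)$ be the evolution operator of $\pa_t+\A(t)$. In this section $a$ is an $n$-mode, $u(t)=S(t,0)a$, and $p$ is the corresponding pressure. The letter $\Gamma$ denotes a quantity
\[
\Gamma=\exp\big(C(\jp n^{\frac13}+T\jp n^{\frac23})\big),
\]
where $C$ depends only on $U$ and may change from line to line. In particular, $\Gamma$ absorbs constants and powers of $\jp n$.

\subsection{$L^2$ estimates}

\begin{proposition}\label{L2}
For $0\le s<t\le T$,
\[
\|S(t,s)a\|+(\nu(t-s))^{\frac12}\|\na S(t,s)a\|+\nu^{\frac12}\|\na u\|_T\le\Gamma\|a\| .
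\]
If $a\in H^1_0$, then $\|\na p\|_T\le\Gamma(\|a\|+\nu^{1/2}\|\na a\|)$.
\end{proposition}

\begin{proof}
We may take $s=0$. Let $\sigma=\Lambda_0|n|^{2/3}$, and let $Z$ solve $(\pa_t+\sigma+\A_0)Z=0$ with $Z(0)=a$. Then $\|Z(t)\|\le\|a\|$. The field $W=e^{-\sigma t}u-Z$ solves \eqref{W}, and it vanishes if $n=0$. Theorem \ref{key} gives $\|u\|_T\le\Gamma\|a\|$.

By \eqref{z2} and Lemma \ref{stokes},
\[
\frac d{dt}\|u\|^2+2\nu\|\na u\|^2\ls|n|\|u\|^2,\qquad \nu\frac d{dt}\|\na u\|^2+c\|\na p\|^2\ls n^2\|u\|^2 .
\]
Integrate the first inequality. Then integrate the second, with the factor $t$ in general and without it when $a\in H^1_0$.
\end{proof}

\subsection{$L^\infty$ and weighted estimates}
Let $\chi=\min(y,1)$ and $\chi_\nu=\min(y,\sqrt\nu)$, and set
\[
[u]=\sup_{0<t\le T}\Big(\|u\|+\|u\|_\infty+\|u_2/\chi\|_\infty+\|\chi\pa_yu\|+\|\chi_\nu^{\frac12}\pa_yu\|+(\nu t)^{\frac14}\|\pa_yu\|\Big).
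\]

\begin{proposition}\label{Linf}
There is $C_*$ such that, for every $n$-mode $a\in H^1(\R_+)$,
\[
[u]\le\exp\big(C_*(\jp n^{\frac13}+T\jp n^{\frac23})\big)\|a\|_{H^1}.
\]
No condition on $a_1(0)$ is required.
\end{proposition}

\begin{proof}
The terms involving $u_2$ are controlled by \eqref{z2}, by $\pa_yu_2=-inu_1$ and by $|u_2|\le|n|y\|u_1\|_\infty$. So it suffices to estimate $u_1$.

\textbf{Step 1. The weight $\chi$.} The vorticity $\om=\pa_yu_1-inu_2$ solves
\[
(\pa_t+inV+\nu n^2-\nu\pa_y^2)\om=-u_2\pa_y^2V,\qquad\text{where } |\chi\pa_y^2V|\le M/y .
\]
Testing with $\chi^2\om$ and using \eqref{z2}, we get
\[
\frac d{dt}\|\chi\om\|^2\le2\nu\|\om\|^2+C|n|\|u\|\|\chi\om\| .
\]
Proposition \ref{L2} then gives $\|\chi\om(t)\|\le\Gamma(\|a\|+\|\chi\curl a\|)$. If $a_1(0)\ne0$, apply this to the data $a-a_1(0)(\pa_y,-in)(ye^{-y/\delta})\in H^1_0$ and let $\delta\to0$.

\textbf{Step 2. Data in $H^1_0$.} We claim that if $a\in H^1_0$, then
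\begin{equation}\label{compat}
\|u_1(t)\|_\infty+\nu^{\frac14}\|\pa_yu_1(t)\|\le\Gamma\big(\|a\|+\|a\|_\infty+\nu^{\frac14}\|\na a\|\big).
\end{equation}
As a function of $Y$, $f=u_1$ solves
\begin{equation}\label{f}
\pa_tf+(inU+\nu n^2)f-f''=inU'\int_0^Yf-inp,\qquad f|_{Y=0}=0 .
\end{equation}
For $n\ne0$, Proposition \ref{L2} bounds $\|p\|_{L^2_tH^1_y}\le\|\na p\|_T$ by the right side of \eqref{compat}. For $n=0$ the pressure does not appear.

Let $\vartheta=\exp(|n|^{1/3}U)\ge1$ and $F=|f|/\vartheta$. We have $\pa_t\vartheta-\vartheta''\ge-C|n|^{2/3}\vartheta$. Since $U'$ is nonincreasing,
\[
|n|U'(t,Y)\int_0^Y\vartheta\le|n|\int_0^YU'\vartheta\le|n|^{\frac23}\vartheta(t,Y).
\]
Kato's inequality, applied to \eqref{f}, therefore gives
\[
\pa_tF-F''-2|n|^{\frac13}U'F'\le C|n|^{\frac23}\|F\|_\infty+|n|\|p\|_\infty .
\]
The maximum principle and Gronwall's lemma bound $\|F\|_\infty$. Since $\vartheta\le\Gamma$, this proves the $L^\infty$ part of \eqref{compat}.

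Next, test \eqref{f} with $-f''$ in $L^2_Y$. Integrate by parts in every term except the one containing $f''$. The real parts of the terms containing $U$ are bounded by
\[
C|n|\big(\|U'\|_{L^2_Y}+\|Yg\|_{L^2_Y}\big)\|f\|_\infty\|f'\|_{L^2_Y}.
\]
The pressure term is bounded by $|n|\big(|p(t,0)||f'(t,0)|+\|p'\|_{L^2_Y}\|f'\|_{L^2_Y}\big)$, and $|f'(t,0)|\le\|f'\|_{L^2_Y}+\|f''\|_{L^2_Y}$. Thus
\[
\frac d{dt}\|f'\|^2_{L^2_Y}\ls\|f'\|^2_{L^2_Y}+n^2\big(\|f\|_\infty^2+\|p\|_{H^1_y}^2\big).
\]
Since $\|f'\|_{L^2_Y}=\nu^{1/4}\|\pa_yu_1\|$, this proves \eqref{compat}.

\textbf{Step 3. The initial layer.} For general $a$, put
\[
\Psi(t,Y)=\int_0^Y\erf\Big(\frac r{2\sqrt t}\Big)dr,\qquad\Phi=e^{-Y}\Psi,\qquad z=a_1(0)\,(\Phi',-i\sqrt\nu\,n\Phi).
\]
The $n$-mode $z$ vanishes at the wall for $t>0$, and $\tilde a=a-z(0)\in H^1_0$. Moreover,
\[
\|\tilde a\|+\|\tilde a\|_\infty+\nu^{\frac14}\|\na\tilde a\|\le\Gamma\|a\|_{H^1}.
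\]
Direct computation gives
\[
|\Phi''|\ls t^{-\frac12}e^{-Y^2/4t}+(1+Y)e^{-Y},\qquad \pa_t\Phi-\Phi''=e^{-Y}\big(2\Psi'-\Psi-(\pi t)^{-\frac12}\big).
\]
It follows that $[z]\le\Gamma\|a\|_{H^1}$ and $\|(\pa_t+\A)z\|\le\Gamma\nu^{1/4}t^{-1/2}\|a\|_{H^1}$. Now write
\[
u=S(t,0)\tilde a+z-r,\qquad r=\int_0^tS(t,s)(\pa_s+\A(s))z\,ds .
\]
Proposition \ref{L2} gives $\nu^{-1/4}\|r\|+\nu^{1/4}\|\pa_yr\|\le\Gamma\|a\|_{H^1}$, and hence $\|r\|_\infty\le\Gamma\|a\|_{H^1}$. The term $S(t,0)\tilde a$ is covered by \eqref{compat}. Since $\chi_\nu^{1/2}\le\nu^{1/4}$, these bounds and Step 1 control all the terms of $[u]$.
\end{proof}

\section{Nonlinear stability}

We prove Theorems \ref{main} and \ref{beyond} together, and call them Case 1 and Case 2. In Case 2 put $\gamma=2/3$, $K'=K/2$ and $R=1$. Let $\ve=\|a\|_{X^{(1)}_{\gamma,K}}$ and $K_1=(K+K')/2$. Throughout, $\nu$ is small depending on $R$.

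\subsection{The weights and the decomposition}
Define
\begin{align*}
\text{Case 1:}&\qquad N=\big(|\log\nu|/(8K_1)\big)^{1/\gamma},&&\lambda(r)=(N+r)^\gamma;\\
\text{Case 2:}&\qquad N=\nu^{-1/26},&&\lambda(r)=1+\min(r/N,r^{2/3}).
\end{align*}
In both cases $1\le N\le\nu^{-1/26}$. The function $\lambda\ge1$ is increasing, with Lipschitz constant at most $\lambda(0)/N$, and
\[
\lambda(r+s)\le\lambda(r)+\min(\lambda(s),s^\gamma).
\]
Let $H=e^{K_1\lambda(0)}$. This equals $\nu^{-1/8}$ in Case 1 and $e^{K_1}$ in Case 2. In both cases,
\begin{equation}\label{small}
\ve\ls R\nu^{\frac12}N\lambda(0)^{-\frac12},\qquad R^2\nu^{\frac16}HN^{\frac{25}6}\to0\quad\text{as }\nu\to0 .
\end{equation}

Let $\Lambda=\Lambda_1R^2$, where $\Lambda_1\ge\Lambda_0$ will be chosen large, and set
\[
T=\min\Big(1,\frac{K-K'}{4(\Lambda+C_*)}\Big),\qquad\mu_n=\Big(1+\frac{|n|}N\Big)^{-4},\qquad A_n(t)=\mu_n^{-1}e^{(K_1-\Lambda t)\lambda(|n|)} .
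\]
Implicit constants will not depend on $\Lambda$. For $t\le T$ we have $K_1-\Lambda t\ge K'$. For $n=j+k$, the properties of $\lambda$ give
\begin{equation}\label{A}
\begin{gathered}
\frac{A_n}{A_k}\le\jp j^4e^{K_1|j|^\gamma},\qquad\Big|\frac{A_n}{A_k}-1\Big|\ls\frac{\lambda(0)}N\jp j^5e^{K_1|j|^\gamma},\\
A_n\ls(\mu_j+\mu_k)A_jA_k .
\end{gathered}
\end{equation}

Let $\bar u=S(t,0)a$ be the linear flow. By Proposition \ref{Linf} and the choice of $T$,
\begin{equation}\label{ubar}
\sum_j\jp j^8e^{K_1|j|^\gamma}[\bar u_j]\ls\ve .
\end{equation}
From now on, subscripts $n,j,k$ denote Fourier modes. Write $u=\bar u+v$ and $v=v^o+v^b$, where $v^o$ and $v^b$ vanish at $t=0$ and at $y=0$, and
\begin{equation}\label{split}
\pa_tv^o+\A_0v^o=-\PP(u\cdot\na u),\qquad\pa_tv^b+\A v^b=-\PP(v^o_2\pa_yV\,e_1).
\end{equation}

We argue a priori. To justify this, project $u\cdot\na u$ in \eqref{split} onto the modes $|n|\le J$. Then all the norms below are finite and continuous in time, and the estimates are uniform in $J$. They pass to the unique solution of \eqref{NSP} as $J\to\infty$.

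Put $Z_n=A_nv^o_n$, $W_n=A_nv^b_n$ and $\tilde v_n=Z_n+W_n$. With $\Sigma_n=\Lambda\lambda(|n|)+\nu n^2$, define
\[
d_n^2=\Sigma_n\|Z_n\|_T^2+\nu\|\pa_yZ_n\|_T^2,\qquad E^2=\sup_{t\le T}\sum_n\|Z_n(t)\|^2+\sum_nd_n^2 .
\]

\begin{lemma}\label{mult}
For every $n$,
\begin{gather}
\big(\jp n+\nu^{-\frac14}|n|^{\frac12}\big)\big(\|Z_n\|_T+\|W_n\|_T\big)+\|y\curl W_n\|_T\ls\nu^{-\frac5{12}}\Sigma_n^{\frac12}d_n,\label{m1}\\
\|\tilde v_n\|_T\ls\min(\jp n^{\frac76},\nu^{-\frac1{12}})d_n,\qquad|n|\|\tilde v_n\|_T\ls\nu^{-\frac7{12}}d_n,\label{m2}\\
\sup_t\|W_n\|+\jp n^{\frac12}\|\tilde v_n\|_T+\nu^{\frac12}\|\pa_y\tilde v_n\|_T\ls\min(\jp n^{\frac53},\nu^{-\frac13})d_n .\label{m3}
\end{gather}
\end{lemma}

\begin{proof}
For $n=0$ we have $W_0=0$, and the bounds are clear. For $n\ne0$, the pair $(W_n,Z_n)$ satisfies \eqref{W} with $\Sigma=\Sigma_n$. There are two regimes. Either $\Sigma\ge\Lambda_0|n|^{2/3}$, or we are in Case 2 with $|n|\le N^3\le\nu^{-1/6}$ and $\Sigma\ge\Lambda_0(1+|n|/N)$. Theorem \ref{key} applies in both. It gives
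\[
\|Z_n\|_T+\|W_n\|_T\ls q\,d_n,\qquad q:=(1+m^{\frac76}/\Sigma)\Sigma^{-\frac12}\ls\jp n^{\frac76}.
\]
For \eqref{m1} and \eqref{m2}, it suffices to show that $q\ls\nu^{-1/12}$, $|n|q\ls\nu^{-7/12}$, and
\[
q_1:=\big(|n|+\nu^{-\frac14}|n|^{\frac12}\big)\big(\Sigma^{-1}+m^{\frac76}\Sigma^{-2}\big)\ls\nu^{-\frac5{12}} .
\]

In the first regime, $\Sigma\ge\max(|n|^{2/3},\nu n^2)\ge\nu^{1/4}|n|$. Hence
\[
q\le1+m^{\frac16},\qquad|n|q\le\nu^{-\frac12}+m^{\frac76},\qquad q_1\ls\nu^{-\frac14}+m^{\frac56}+\nu^{-\frac14}m^{\frac13}.
\]
In the second regime,
\[
q\ls N^{\frac76},\qquad|n|q\ls N^{\frac{25}6},\qquad q_1\ls\nu^{-\frac14}N^{\frac53}.
\]
The required bounds follow from $m\le\nu^{-1/2}$ and $N\le\nu^{-1/26}$.

The energy inequality for \eqref{W} and \eqref{z2} give $\sup_t\|W_n\|+\nu^{1/2}\|\pa_yW_n\|_T\ls m^{1/2}q\,d_n$. Together with \eqref{m2}, this proves \eqref{m3}.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{beyond}}
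Decompose
\[
u\cdot\na u=\bar u\cdot\na v^o+(\bar u\cdot\na v^b+v\cdot\na\bar u)+v\cdot\na v+\bar u\cdot\na\bar u=:F^1+F^2+F^3+F^4 .
\]
The energy identity for the first equation in \eqref{split} gives
\[
E^2\ls\sum_{i=1}^4I_i,\qquad I_i=\int_0^T\Big|\re\sum_n\jp{A_nF^i_n,Z_n}\Big|\,dt .
\]

\textbf{Step 1. The transport term.} Since $\re\jp{\bar u\cdot\na Z,Z}_{L^2(\Omega)}=0$,
\[
\re\sum_n\jp{A_nF^1_n,Z_n}=\re\sum_{j+k=n}\Big(\frac{A_n}{A_k}-1\Big)\jp{\bar u_j\cdot\na Z_k,Z_n}.
\]
The space-time $L^2$ norms of $\na Z$ and $Z$ are bounded by $C\nu^{-1/2}E$ and $C(\Lambda\lambda(0))^{-1/2}E$, respectively. By \eqref{A}, \eqref{ubar} and \eqref{small},
\[
I_1\ls\ve\,\frac{\lambda(0)}N\,\nu^{-\frac12}(\Lambda\lambda(0))^{-\frac12}E^2\ls\Lambda_1^{-\frac12}E^2 .
\]

\textbf{Step 2. The other linear terms.} For a $k$-mode $z$, the definition of $[\,\cdot\,]$ and \eqref{z2} give
\begin{equation}\label{prod}
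\begin{aligned}
\|\bar u_j\cdot\na z\|&\ls[\bar u_j]\big(|k|\|z\|+\|\chi\curl z\|\big),\\
\|z\cdot\na\bar u_j\|&\ls\jp j[\bar u_j]\big(\jp k+\nu^{-\frac14}|k|^{\frac12}\big)\|z\| .
\end{aligned}
\end{equation}
In the second line we used $|z_2|\le\chi_\nu^{1/2}(|k|+\nu^{-1/4}|k|^{1/2})\|z\|$. Also $\Sigma_k\ls\jp j^2\Sigma_{j+k}$. From \eqref{A} and \eqref{m1} we deduce
\[
\Sigma_n^{-\frac12}\|A_nF_n^2\|_T\ls\nu^{-\frac5{12}}\sum_{j+k=n}\jp j^6e^{K_1|j|^\gamma}[\bar u_j]\,d_k .
\]
Hence $I_2\ls\nu^{-5/12}\ve E^2$.

\textbf{Step 3. The quadratic terms.} Let $l_j(t)=\jp j^{1/2}\|\tilde v_j\|+\nu^{1/2}\|\pa_y\tilde v_j\|$, so that $\|\tilde v_j\|_\infty\ls\nu^{-1/4}l_j$. By \eqref{z2},
\[
\|\tilde v_j\cdot\na\tilde v_k\|\ls\nu^{-\frac12}l_jl_k+\nu^{-\frac14}|k|\min\big(l_j\|\tilde v_k\|,\ \|\tilde v_j\|l_k\big).
\]
With the last inequality in \eqref{A}, this gives
\[
\|A_nF_n^3\|\ls\sum_{j+k=n}\Big(\nu^{-\frac12}\mu_jl_jl_k+\nu^{-\frac14}\mu_jl_j|k|\|\tilde v_k\|+\nu^{-\frac14}\mu_k|k|l_k\|\tilde v_j\|\Big).
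\]
By \eqref{m3} and the Cauchy--Schwarz inequality,
\begin{equation}\label{low}
\sum_j\mu_j\jp j^s\|l_j\|_{L^2(0,T)}\ls\sum_j\mu_j\jp j^{s+\frac53}d_j\ls N^{s+\frac{13}6}E,\qquad s=0,1 .
\end{equation}
Apply Young's inequality in $n$ and the Cauchy--Schwarz inequality in $t$. Estimate the factors carrying $\mu$ by \eqref{low}, and the other factors by \eqref{m2} and \eqref{m3}. We obtain
\[
I_3\ls\Big(\nu^{-\frac12-\frac13}N^{\frac{13}6}+\nu^{-\frac14-\frac7{12}}N^{\frac{13}6}+\nu^{-\frac14-\frac1{12}}N^{\frac{19}6}\Big)E^3\ls\nu^{-\frac56}N^{\frac{13}6}E^3 .
\]
Finally, $\|\bar u_j\cdot\na\bar u_k\|\ls\jp k[\bar u_j][\bar u_k]$ and $A_n\le H\jp n^4e^{K_1|n|^\gamma}$. Therefore $I_4\ls H\ve^2E$.

\textbf{Step 4. Closing the estimate.} We have shown that
\[
E\ls\big(\Lambda_1^{-\frac12}+\nu^{-\frac5{12}}\ve\big)E+\nu^{-\frac56}N^{\frac{13}6}E^2+H\ve^2,
\]
and the same inequality holds on every shorter time interval. Fix $\Lambda_1$ large; then $T\ge cR^{-2}$. By \eqref{small}, both $\nu^{-5/12}\ve$ and $\nu^{-5/6}N^{13/6}H\ve^2$ tend to zero with $\nu$. A continuity argument gives $E\ls H\ve^2$.

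Arguing as in \eqref{low} and using \eqref{small} again, we find
\begin{equation}\label{E1}
E_1:=\sum_n\jp ne^{K'\lambda(|n|)}\Big(\sup_t\|v_n\|+\nu^{\frac12}\|\pa_yv_n\|_T\Big)\ls N^{\frac{19}6}H\ve^2\ls\nu^{\frac13}\ve .
\end{equation}
This bounds $v$ in $L^2(\Omega)$. In Case 1 it also bounds $v$ in $X_{\gamma,K'}$, since $\lambda(r)\ge r^\gamma$.

\textbf{Step 5. The $L^\infty$ and gradient bounds.} We have
\[
\|v_j\cdot\na v_k\|_T\ls\|v_j\|_{L^2_tL^\infty_y}\,|k|\sup_t\|v_k\|+|j|^{\frac12}\sup_t\|v_j\|\,\|\pa_yv_k\|_T .
\]
Together with \eqref{prod}, \eqref{E1} and \eqref{small}, this gives
\[
\sum_n\|(u\cdot\na u)_n\|_T\ls\ve^2+\nu^{-\frac12}(\ve+E_1)E_1\ls\nu^{-\frac16}\ve^2\ls\nu^{\frac14}\ve .
\]
Apply Lemma \ref{stokes} to $\pa_tv+\A v=-\PP(u\cdot\na u)$. We get
\[
\nu^{\frac12}\sum_n\sup_t\|\na v_n\|\ls\sum_n\big(\|(u\cdot\na u)_n\|_T+|n|\|v_n\|_T\big)\ls\nu^{\frac14}\ve .
\]
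Thus $\nu^{1/4}\|\na v(t)\|_{L^2(\Omega)}\ls\ve$, and
\[
\|v(t)\|_{L^\infty(\Omega)}\ls\sum_n\|v_n\|^{\frac12}\|\pa_yv_n\|^{\frac12}\ls(\nu^{\frac13}\ve)^{\frac12}(\nu^{-\frac14}\ve)^{\frac12}\le\ve .
\]
The corresponding bounds for $\bar u$ are contained in \eqref{ubar}. This proves both theorems. \qed

\section{Optimality of the threshold}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $L=|\log\nu|$. We write $O^*(\nu^s)$ for a quantity bounded by $C\nu^sL^C$, where $C$ may depend on $R$ and $t_*$. Set
\[
\ve=c_0R\,\ve_\gamma(\nu),\qquad\eta=\Big(\frac L{8\nu t_*}\Big)^{\frac12},\qquad z=\ve\eta t_*=c_0(C_1/8)^{\frac12}L^{\frac1\gamma}.
\]
Fix real functions $\zeta,\zeta_1\in C_c^\infty(\R)$ with $\|\zeta_1\|_{L^2}=1$ and $\zeta=1$ near the support of $\zeta_1$. On $\T\times\R$ define
\[
u^s=\ve(\pa_y,-\pa_x)(\zeta(y)\cos x),\qquad a^0=u^s-\ve\eta^{-2}(\pa_y,-\pa_x)(\zeta_1(y)\cos\eta y).
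\]
Choose $c_0$, depending only on $K$, $\zeta$ and $\zeta_1$, so that $e^K\|a^0_n\|_{H^1(\R)}\le R\ve_\gamma(\nu)$ for all $n$.

\textbf{Step 1. The flow without a wall.} Let $w$ solve the unforced Navier--Stokes equations on $\T\times\R$ with data $a^0$, and let $\om=\pa_yw_1-\pa_xw_2$. The quantities $a^0-u^s$ and $u^s\cdot\na u^s-\nu\Delta u^s$ are $O^*(\nu)$ in $L^2$, and $\|\na u^s\|_{L^\infty}\le1$. The energy estimate gives $\|w-u^s\|_{L^2}=O^*(\nu)$ on $[0,t_*]$.

On the support of $\zeta_1$ we have $u^s=(0,\ve\sin x)$. Accordingly, put
\[
\om^a=\pa_yu^s_1-\pa_xu^s_2+\ve e^{-\nu\eta^2t}\zeta_1(y)\cos\big(\eta(y-\ve t\sin x)\big).
\]
Then $\|\om(0)-\om^a(0)\|_{L^2}=O(\ve/\eta)=O^*(\nu)$ and $\|\na\om^a\|_{L^\infty}=O^*(1)$. The phase is transported exactly by $u^s$, and the damping factor cancels the leading viscous term. So
\[
\|(\pa_t+u^s\cdot\na-\nu\Delta)\om^a\|_{L^2}\ls\ve^2+\nu\ve\eta+\nu\ve(1+\ve\eta)^2=O^*(\nu).
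\]
Replacing $u^s$ by $w$ in the transport term costs $\|w-u^s\|_{L^2}\|\na\om^a\|_{L^\infty}=O^*(\nu)$. The $L^2$ estimate for the vorticity equation now yields $\|\om(t_*)-\om^a(t_*)\|_{L^2}=O^*(\nu)$.

\textbf{Step 2. A large Fourier coefficient.} Since $e^{-\nu\eta^2t_*}=\nu^{1/8}$, we have, in $L^2(\T)$,
\[
F(x):=\int_\R\om(t_*,x,y)\zeta_1(y)e^{-i\eta y}dy=\tfrac12\ve\nu^{\frac18}e^{-iz\sin x}+O^*(\nu).
\]
Here the nonresonant terms are $O(\ve/\eta)$, after one integration by parts.

Let $c_n$ be the Fourier coefficients of $e^{-iz\sin x}$. For $z\ge1$, Parseval's identity gives
\[
\sum|c_n|^2=1,\qquad\sum n^2|c_n|^2=\frac{z^2}2,\qquad\sum n^4|c_n|^2\le2z^4 .
\]
Hence $\sum_{|n|\ge z/2}n^2|c_n|^2\ge z^2/4$, and the Cauchy--Schwarz inequality gives $\sum_{|n|\ge z/2}|c_n|^2\ge1/32$. On the other hand, $\sum_{|n|>8z}|c_n|^2\le1/128$. So there is an $n$ with $z/2\le|n|\le8z$ and $|c_n|\gtrsim z^{-1/2}$.

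Integration by parts gives $|F_n|\ls(\eta+|n|)\|w_n(t_*)\|_{L^2(\R)}$. For small $\nu$ we conclude that
\begin{equation}\label{lower}
\|w_n(t_*)\|_{L^2(\R)}\ge2\nu^{\frac54}.
\end{equation}
Choose $C_1$ so large that $K'(z/2)^\gamma\ge(P+\frac54)L$. Then $e^{K'|n|^\gamma}\ge\nu^{-P-5/4}$.

\textbf{Step 3. Restoring the wall.} Fix $\nu$. For large $l$, let $u^{(l)}$ solve \eqref{NSP} with data $a^0(x,y-l)$. By the energy inequality, the translates $u^{(l)}(t,x,y+l)$, extended by zero, are bounded in $L^\infty_tL^2\cap L^2_tH^1$ uniformly in $l$.

By \eqref{U}, as $l\to\infty$, $\pa_yV(t,y+l)\to0$ and $V(t,y+l)\to U(t,\infty)$, boundedly and pointwise. The usual Leray--Hopf compactness argument gives a subsequence that converges strongly in $L^2_{\rm loc}$ of space-time, and weakly in $L^2$ at each time. The limit is a Leray--Hopf solution on $\T\times\R$, with data $a^0$ and the additional drift $U(t,\infty)\pa_x$. By uniqueness in two dimensions, it equals
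\[
w\Big(t,\,x-\int_0^tU(s,\infty)\,ds,\,y\Big).
\]
Translation in $x$ does not change the norms of the Fourier modes. By \eqref{lower} and weak lower semicontinuity, $\|u^{(l)}_n(t_*)\|\ge\nu^{5/4}$ for some large $l$. The data $a=a^0(x,y-l)$ have all the required properties.
\end{proof}

\appendix
\section{The Stokes operator and the stream function}

\begin{lemma}\label{stokes}
Let $z$ be an $n$-mode that is a strong solution of $\pa_tz-\nu\Delta z+\na p=F$ with $z|_{y=0}=0$. Then, with absolute constants $c,C>0$,
\[
\nu\frac d{dt}\|\na z\|^2+c\|\na p\|^2\le C\|F\|^2 .
\]
\end{lemma}

\begin{proof}
Testing with $-\nu\PP\Delta z$ gives $\nu\frac d{dt}\|\na z\|^2+\|\nu\PP\Delta z\|^2\le\|F\|^2$. Moreover $\na p=(I-\PP)(F+\nu\Delta z)$. The classical estimate for the stationary Stokes problem gives $\|\Delta z\|\le C\|\PP\Delta z\|$. Its constant is independent of $n$, since scaling reduces $n\neq0$ to $|n|=1$, and the case $n=0$ is trivial.
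\end{proof}

\begin{lemma}\label{ell}
Let $\al>0$, and let $\phi\in H^1_0(\R_+)$ solve $\phi''-\al^2\phi=\om$. Then $\phi'(0)=-\int_0^\infty e^{-\al Y}\om\,dY$, and
\begin{gather*}
\|\phi/Y\|+(1+\al)\|\phi/(1+Y)\|\ls\|\na_\al\phi\|\ls\min\big(\|Y\om\|,\ (1+\al)^{-1}\|(1+Y)\om\|\big),\\
\|\phi\|_\infty\le\min\big(\|Y\om\|_{L^1},\ \al^{-\frac12}\|\na_\al\phi\|\big),\\
|\phi'(0)|\ls\min\big(\|\om\|_{L^1},\ (1+\al)^{-\frac12}\|(1+Y)\om\|\big).
\end{gather*}
\end{lemma}

\begin{proof}
The first line follows from Hardy's inequality and $\|\na_\al\phi\|^2=-\jp{\om,\phi}$. We have $\phi(Y)=-\int_0^\infty G(Y,r)\om(r)\,dr$, where
\[
0\le G(Y,r)=\frac{e^{-\al|Y-r|}-e^{-\al(Y+r)}}{2\al}\le r .
\]
This gives the formula for $\phi'(0)$ and the first bound on $\|\phi\|_\infty$. The second bound follows from $\|\phi\|_\infty^2\le2\|\phi\|\|\phi'\|$. The last line follows from the formula for $\phi'(0)$ and the Cauchy--Schwarz inequality.
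\end{proof}

\begin{thebibliography}{99}

\bibitem{CWZ} Q. Chen, D. Wu and Z. Zhang, \emph{On the $L^\infty$ stability of Prandtl expansions in Gevrey class}, arXiv:2004.09755.

\bibitem{CKV} P. Constantin, I. Kukavica and V. Vicol, \emph{Contrast between Lagrangian and Eulerian analytic regularity properties of Euler equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1569--1588.

\bibitem{GMM} D. G\'erard-Varet, Y. Maekawa and N. Masmoudi, \emph{Gevrey stability of Prandtl expansions for 2-dimensional Navier--Stokes flows}, Duke Math. J. 167 (2018), 2531--2631.

\bibitem{GMM2} D. G\'erard-Varet, Y. Maekawa and N. Masmoudi, \emph{Optimal Prandtl expansion around a concave boundary layer}, Anal. PDE 17 (2024), 3125--3187.

\bibitem{GMV} D. G\'erard-Varet, N. Masmoudi and V. Vicol, \emph{Well-posedness of the hydrostatic Navier--Stokes equations}, arXiv:1804.04489.

\bibitem{Gre} E. Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. 53 (2000), 1067--1091.

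\bibitem{GGN} E. Grenier, Y. Guo and T. Nguyen, \emph{Spectral instability of characteristic boundary layer flows}, Duke Math. J. 165 (2016), 3085--3146.

\bibitem{GN} E. Grenier and T. Nguyen, \emph{$L^\infty$ instability of Prandtl layers}, Ann. PDE 5 (2019).

\bibitem{Kato} T. Kato, \emph{Nonstationary flows of viscous and ideal fluids in $\R^3$}, J. Funct. Anal. 9 (1972), 296--305.

\bibitem{KVW} I. Kukavica, V. Vicol and F. Wang, \emph{The inviscid limit for the Navier--Stokes equations with data analytic only near the boundary}, Arch. Ration. Mech. Anal. 237 (2020), 779--827.

\bibitem{Mae} Y. Maekawa, \emph{On the inviscid limit problem of the vorticity equations for viscous incompressible flows in the half-plane}, Comm. Pure Appl. Math. 67 (2014), 1045--1128.

\bibitem{SC} M. Sammartino and R. E. Caflisch, \emph{Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space. II}, Comm. Math. Phys. 192 (1998), 463--491.

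\bibitem{WW} C. Wang and Y. Wang, \emph{Optimal Gevrey stability of hydrostatic approximation for the Navier--Stokes equations in a thin domain}, arXiv:2206.03873.

\end{thebibliography}

\end{document}
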